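\documentclass[11pt,leqno,a4paper]{article}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gibbs-non-Gibbs transitions and bifurcation\\ of optimal trajectories on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
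\noindent
We study Ising spins on $\Z^d$ that start from a translation-invariant Gibbs measure and flip with translation-invariant, strictly positive rates of finite range. No assumption is made on temperature, reversibility or monotonicity. We prove that, outside a countable set of times, an empirical measure is bad for the evolved state if and only if more than one optimal large deviation trajectory ends in it. In particular, outside this set every bifurcation forces the evolved state to be non-Gibbs. This is the lattice form of a correspondence proposed by van Enter, Fern\'andez, den Hollander and Redig, which was known for mean-field and Kac models. The result is sharp in two respects. Exceptional times do occur. Moreover, there is a Gibbs measure, with an interaction of infinite range, that under independent spin-flips is non-Gibbs at all positive times although no bifurcation ever takes place.
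\end{abstract}

\section{Introduction and main results}

\subsection{Background}

A stochastic dynamics can carry a Gibbs measure into a measure whose conditional probabilities are discontinuous, and which is therefore no longer Gibbs. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR02} found this for the low-temperature Ising model under a high-temperature dynamics. Their proof conditions on a special final configuration, exhibits a phase transition at time $0$, and shows by hand that the phases can be selected from far away. This approach has since been carried out for many models on lattices and trees (see \cite{BKS26} for recent results and references).

In \cite{EFHR10} the same authors proposed a general explanation. The trajectory of the empirical measure satisfies a large deviation principle, and Gibbsianness should fail when some final empirical measure can be reached along \emph{several optimal trajectories}. This program has been completed for a number of models without short-range geometry. Building on K\"ulske and Le Ny \cite{KLN07} and Ermolaev and K\"ulske \cite{EK10}, Fern\'andez, den Hollander and Mart\'inez \cite{FHM13,FHM14} proved the equivalence of non-Gibbsianness and bifurcation for Curie-Weiss and Kac models under independent spin-flips. Den Hollander, Redig and van Zuijlen \cite{HRZ15} proved it for mean-field spins with a general potential that perform Brownian motions. For interacting mean-field dynamics, Kraaij, Redig and van Zuijlen \cite{KRZ21} showed that bifurcation is equivalent to non-differentiability of the rate function.

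The program was formulated for lattice systems, and for these we know of no general result in either direction. There are two obstacles. First, the empirical measure has no finite-dimensional reduction, so there is no ordinary differential equation to show that different histories leave different traces at the final time. Second, a history has to be selected by changing the final configuration alone, whereas no description of the conditioned process is available for a general dynamics.

The present paper removes both obstacles. We show that optimal trajectories solve an infinite \emph{linear} system of equations that has unique solutions both forwards and backwards in time. We then show that at all but countably many times \emph{every} optimal trajectory can be selected. This gives the lattice counterpart of the equivalence in \cite{FHM13,HRZ15}, and shows that bifurcation implies non-Gibbsianness in the usual sense. We also show that the reverse implication is false.

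\subsection{Outline}

Section~\ref{S1.3} defines bad configurations and bad empirical measures. Section~\ref{S1.4} introduces the dynamics and describes its optimal trajectories. Section~\ref{S1.5} states the equivalence between badness and bifurcation. Section~\ref{S1.6} contains two examples that mark the limits of this equivalence, and Section~\ref{S1.7} discusses related work and an open problem. Section~\ref{S2} collects the large deviation estimates, and Sections~\ref{S3}--\ref{S5} contain the proofs of the three theorems.

\subsection{Gibbs measures, bad configurations, bad empirical measures}
\label{S1.3}

In this section we recall the lattice notion of Gibbsianness (Definition~\ref{def:gibbs}), adapt the mean-field notion to the lattice (Definition~\ref{def:seq}), and compare the two (Lemma~\ref{lem:compare}).

Fix $d\ge1$. Let $\Omega=\{-1,1\}^{\Z^d}$, $\Omega_\La=\{-1,1\}^\La$ and $\La_n=[-n,n]^d\cap\Z^d$. We write $(\tau_x\si)_y=\si_{x+y}$. For finite $B$, $\si^B$ is $\si$ with the spins in $B$ flipped, $\si^x=\si^{\{x\}}$, and $w^B(\si)=w(\si^B)$ for a function $w$. A function is \emph{local} if it depends on finitely many spins, and $\|\cdot\|$ is the supremum norm. Let $\cM$ be the set of translation-invariant probability measures on $\Omega$, with a metric for the weak topology. A configuration $\eta\in\Omega_{\La_n}$ is identified with its periodic extension, and its \emph{empirical measure} is
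\begin{equation}
R_n(\eta)=\frac1{|\La_n|}\sum_{x\in\La_n}\delta_{\tau_x\eta}\in\cM .
\end{equation}
For $\si\in\Omega$ we put $R_n(\si)=R_n(\si_{\La_n})$. Every $\nu\in\cM$ is the limit of $R_n(\eta_n)$ for a suitable sequence $(\eta_n)_{n\in\N}$.

For $\lambda\in\cM$, $B\subset\La$ finite and $\xi\in\Omega_\La$, abbreviate $\lambda(\xi)=\lambda(\si_\La=\xi)$ and define the \emph{odds}
\begin{equation}
q(\xi,B)=\lambda(\xi^B)/\lambda(\xi).
\end{equation}
The odds are equivalent to the conditional probabilities of the spins in a finite set given the other spins in $\La$. We call $\lambda$ \emph{non-null} if all $\lambda(\xi)$ are positive and $q(\cdot,B)$ is bounded for each $B$. For $\eta\in\Omega$ and $\La_l\supset B$, let $q_l^-(\eta,B)$ and $q_l^+(\eta,B)$ be the infimum and the supremum of $q(\xi,B)$ over all finite $\La\supset\La_l$ and all $\xi\in\Omega_\La$ that agree with $\eta$ on $\La_l$.

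\begin{definition}\label{def:gibbs}
Let $\lambda\in\cM$ be non-null.
\begin{enumerate}
\item[(a)] $\lambda$ is \emph{Gibbs} if there is a continuous $\rho\colon\Omega\to(0,\infty)$ such that $\int f(\si^0)\,\lambda(d\si)=\int f\rho\,d\lambda$ for all continuous $f$.
\item[(b)] $\eta\in\Omega$ is a \emph{good configuration} for $\lambda$ if $\lim_{l\to\infty}[q_l^+(\eta,B)-q_l^-(\eta,B)]=0$ for all finite $B$. Otherwise it is a \emph{bad configuration}.
\end{enumerate}
\end{definition}

Property (a) is equivalent to being Gibbs for an absolutely summable potential (Kozlov \cite{Ko74}; see \cite[Proposition 2.18]{EFHR02}). It implies that the flip of any finite set $B$ has a continuous density $\rho_B$, and that
\begin{equation}\label{eq:condrho}
q(\xi,B)=\lambda(\rho_B\mid\si_\La=\xi).
\end{equation}
Hence a Gibbs measure has no bad configurations.

In a mean-field model the conditional probabilities are the same at all sites, and one asks whether they converge when the magnetisation converges \cite{KLN07,HRZ15}. On the lattice we ask the same question at a uniformly chosen site. For $\eta\in\Omega_{\La_n}$, $w$ local and $B$ finite, put
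\begin{equation}
\Gamma_n(\eta;w,B)=\frac1{|\La_n|}\sum_{x\in\La_n\colon B+x\subset\La_n}w(\tau_x\eta)\,q(\eta,B+x).
\end{equation}

\begin{definition}\label{def:seq}
Let $\lambda\in\cM$ be non-null.
\begin{enumerate}
\item[(a)] $\nu\in\cM$ is a \emph{good empirical measure} for $\lambda$ if $\Gamma_n(\eta_n;w,B)$ converges for all $w$, all $B$ and all sequences $(\eta_n)_{n\in\N}$ with $R_n(\eta_n)\to\nu$. Otherwise it is a \emph{bad empirical measure}.
\item[(b)] $\lambda$ is \emph{sequentially Gibbs} if all $\nu\in\cM$ are good.
\end{enumerate}
\end{definition}

Since sequences can be interlaced, the limits in (a) do not depend on the sequence.

\begin{lemma}\label{lem:compare}
If $\nu$-almost every configuration is good for $\lambda$, then $\nu$ is good for $\lambda$. In particular, a Gibbs measure is sequentially Gibbs.
\end{lemma}

\begin{proof}
The functions $q_l^\pm=q_l^\pm(\cdot,B)$ are local and uniformly bounded. If $x+\La_l\subset\La_n$, then $q(\eta_n,B+x)$ lies between $q_l^-(\tau_x\eta_n)$ and $q_l^+(\tau_x\eta_n)$. So all limit points of $\Gamma_n(\eta_n;w,B)$ lie within $\|w\|\,\nu(q_l^+-q_l^-)$ of $\nu(wq_l^-)$. This distance tends to $0$ as $l\to\infty$.
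\end{proof}

\subsection{Spin-flip dynamics and optimal trajectories}
\label{S1.4}

In this section we introduce the dynamics and its rate function (Lemma~\ref{lem:ldp}), and show that optimal trajectories are rigid (Theorem~\ref{thm:rigid}).

Throughout the paper, $\mu\in\cM$ is an arbitrary Gibbs measure, with densities $\rho$ and $\rho_B$, and $c\colon\Omega\to(0,\infty)$ is an arbitrary local function. Let $\PP$ be the law of the Markov process $(\si(s))_{s\ge0}$ with initial law $\mu$ and generator
\begin{equation}
(Lf)(\si)=\sum_{x\in\Z^d}c(\tau_x\si)\,[f(\si^x)-f(\si)]
\end{equation}
(see Liggett \cite{Li85}). The law of $\si(t)$ is denoted by $\mu_t$. We will see in Section~\ref{S2.1} that $\mu_t$ is non-null. The choice $c\equiv1$ gives \emph{independent spin-flips}.

A \emph{trajectory} is an element $\gamma=(\gamma_s)_{s\in[0,t]}$ of the compact space $\cM^{[0,t]}$, equipped with the product topology. The following lemma is of a standard type and is proved in Section~\ref{S2.2}.

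\begin{lemma}\label{lem:ldp}
For every $t>0$, the trajectories $(R_n(\si(s)))_{s\in[0,t]}$ satisfy the large deviation principle on $\cM^{[0,t]}$ with rate $|\La_n|$ and a lower semicontinuous rate function $I_t$. Moreover, $\min\{I_t(\gamma)\colon\gamma_t=\nu\}<\infty$ for all $\nu\in\cM$.
\end{lemma}

In \cite{EFHR10} the rate function is computed as an action integral. We will not need this representation.

\begin{definition}
A trajectory is \emph{optimal for $(t,\nu)$} if it minimises $I_t$ over $\{\gamma\colon\gamma_t=\nu\}$. There is a \emph{bifurcation at $(t,\nu)$} if more than one trajectory is optimal for $(t,\nu)$.
\end{definition}

The first of our three theorems is proved in Section~\ref{S3}.

\begin{theorem}\label{thm:rigid}
Let $t>0$, and let $\gamma$ and $\gamma'$ be optimal for $(t,\nu)$ and $(t,\nu')$, respectively.
\begin{enumerate}
\item[{\rm(a)}] For every local $g$, the map $s\mapsto\gamma_s(g)$ is real-analytic on $[0,t]$.
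\item[{\rm(b)}] If $\gamma_0=\gamma_0'$, then $\gamma=\gamma'$.
\item[{\rm(c)}] For every $s\in(0,t)$, the restriction of $\gamma$ to $[0,s]$ is the only optimal trajectory for $(s,\gamma_s)$.
\end{enumerate}
\end{theorem}

By (b), a bifurcation occurs precisely when the optimal \emph{starting measure} is not unique. So, as in \cite{HRZ15}, the problem for trajectories is equivalent to the two-layer problem.

\subsection{Bad empirical measures and bifurcation}
\label{S1.5}

In this section we state our main result (Theorem~\ref{thm:main}) and its consequence for the usual Gibbs property (Corollary~\ref{cor:main}). For $\eta\in\Omega_{\La_n}$, let
\begin{equation}
\alpha_{n,t}(\eta)=\EE\big[R_n(\si(0))\bigm|\si_{\La_n}(t)=\eta\big]\in\cM
\end{equation}
be the mean starting measure given the final configuration in $\La_n$.

\begin{theorem}\label{thm:main}
There is a countable set $E\subset(0,\infty)$, depending only on $\mu$ and $c$, such that the following hold for all $\nu\in\cM$.
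\begin{enumerate}
\item[{\rm(a)}] For every $t>0$: if there is no bifurcation at $(t,\nu)$, then $\nu$ is good for $\mu_t$.
\item[{\rm(b)}] For every $t\in(0,\infty)\setminus E$ and every $\gamma$ that is optimal for $(t,\nu)$, there are $n_j\to\infty$ and $\eta_j\in\Omega_{\La_{n_j}}$ such that $R_{n_j}(\eta_j)\to\nu$ and $\alpha_{n_j,t}(\eta_j)\to\gamma_0$.
\item[{\rm(c)}] For every $t\in(0,\infty)\setminus E$: $\nu$ is bad for $\mu_t$ if and only if there is a bifurcation at $(t,\nu)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{S4}. Note that $E$ does not depend on $\nu$. Together with Lemma~\ref{lem:compare}, Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:main}
Let $t\in(0,\infty)\setminus E$.
\begin{enumerate}
\item[{\rm(a)}] $\mu_t$ is sequentially Gibbs if and only if the optimal trajectory for $(t,\nu)$ is unique for all $\nu\in\cM$.
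\item[{\rm(b)}] If there is a bifurcation at $(t,\nu)$, then the bad configurations for $\mu_t$ have positive $\nu$-measure. In particular, $\mu_t$ is not Gibbs.
\end{enumerate}
\end{corollary}

\subsection{Examples}
\label{S1.6}

In this section we show that the set $E$ cannot be dispensed with (Example~\ref{ex:ising}), and that ``sequentially Gibbs'' cannot be replaced by ``Gibbs'' in Corollary~\ref{cor:main}(a) (Theorem~\ref{thm:counter}). Both examples use independent spin-flips. For this dynamics, the law of $\si(0)$ given $\si_\La(t)=\xi$ is
\begin{equation}\label{eq:post}
Q_\xi(d\si)\propto\exp\Big(h_t\sum_{y\in\La}\xi_y\si_y\Big)\mu(d\si),\qquad\tanh h_t=e^{-2t}.
\end{equation}

\begin{example}\label{ex:ising}
{\bf [Bifurcation at a time when $\mu_t$ is Gibbs]}\\
Let $d\ge2$, and let $\mu$ be the Gibbs measure of the Ising model with formal weight $\exp(\beta\sum_{x\sim y}\si_x\si_y+h\sum_x\si_x)$, where $\beta>\beta_c$ and $h>0$. Choose $t$ such that $h_t=h$.

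For $\xi\equiv-1$ the external field in $Q_\xi$ vanishes on $\La$. The pressure of the Ising model is not differentiable in the field at $0$. So, by Lemma~\ref{lem:pressure}(b) below, there is a bifurcation at $(t,\nu)$, where $\nu$ is the point mass at the all-minus configuration.

For every $\xi$, the measure $Q_\xi$ is the plus state $\langle\cdot\rangle_a^+$ for a field $a$ with all $a_y\ge0$, and $q(\xi,\{0\})=\cosh 2h-\xi_0\langle\si_0\rangle_a^+\sinh2h$. By the GHS inequality \cite{GHS70}, the effect on $\si_0$ of imposing plus spins outside $\La_l$ is largest at zero field:
\[
0\le\langle\si_0\rangle^+_{\La_l,a}-\langle\si_0\rangle_a^+\le\langle\si_0\rangle^+_{\La_l,0}-\langle\si_0\rangle^+_0 .
\]
The right-hand side tends to $0$ as $l\to\infty$. Hence $q_l^\pm(\cdot,\{0\})$ converge uniformly to a common continuous limit. By martingale convergence this limit is the density required in Definition~\ref{def:gibbs}(a). So $\mu_t$ is Gibbs, and $t\in E$.
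\end{example}

Our last theorem is proved in Section~\ref{S5}.

\begin{theorem}\label{thm:counter}
For every $d\ge1$ there is a Gibbs measure $\mu\in\cM$ such that, under independent spin-flips and for every $t>0$,
\begin{enumerate}
\item[{\rm(a)}] the optimal trajectory for $(t,\nu)$ is unique for all $\nu\in\cM$;
\item[{\rm(b)}] the all-minus configuration is bad for $\mu_t$, so that $\mu_t$ is not Gibbs.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
\label{S1.7}

{\bf 1.} Theorem~\ref{thm:main} is the lattice version of the equivalences in \cite{FHM13,HRZ15}, and it covers interacting dynamics at any temperature. In \cite{EFHR10} bad empirical measures are defined through a discontinuity of the history rather than of the conditional probabilities. Lemma~\ref{lem:fibre} below connects these two points of view. For monotone systems, the link between a hidden phase transition and bad configurations goes back to Fern\'andez and Pfister \cite{FP97}. Minimisers of two-layer problems are identified as relative Gibbs measures by Barbieri, G\'omez, Marcus and Taati \cite{BGMT20}.

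\medskip\noindent
{\bf 2.} Several ideas are borrowed. The commutator estimate in Lemma~\ref{lem:analytic} is that of Robinson \cite{Ro68} for quantum spin systems. Chazottes, Collet and Redig \cite{CCR21} used analyticity in time to prove backward uniqueness for the unconditioned dynamics. What is needed here is a version that survives conditioning on an arbitrary final configuration. Theorem~\ref{thm:rigid}(c) is the analogue of a classical fact in the calculus of variations (see \cite{CS04}). The definition of $E$ is in the spirit of W.H.\ Young's theorem on one-sided cluster sets. The construction in Section~\ref{S5} is inspired by the hierarchy of scales of Bramson and Kalikow \cite{BK93}.

\medskip\noindent
{\bf 3.} Immediate loss of Gibbsianness was found for mean-field systems in \cite{HRZ15}. On the lattice it occurs for hard-core initial states \cite{KK20}, but not for initial Gibbs measures of finite range \cite{LNR02}. Theorem~\ref{thm:counter} shows that it can occur for a non-null Gibbs measure of Ising spins.

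\medskip\noindent
{\bf 4.} In Theorem~\ref{thm:counter} the influence from far away is funnelled into a set of sites of vanishing density, which the empirical measure does not see. The interaction that achieves this has infinite range. We do not know whether, for initial interactions of \emph{finite} range, non-Gibbsianness implies bifurcation.

\section{Large deviations and the conditional pressure}
\label{S2}

Section~\ref{S2.1} compares transition probabilities for different rates (Lemma~\ref{lem:rates}). Section~\ref{S2.2} uses this comparison to prove Lemma~\ref{lem:ldp} and to express optimal trajectories in terms of a pressure (Lemma~\ref{lem:pressure}).

\subsection{Changing the rates on a set of sites}
\label{S2.1}

Choose $r\in\N$ and $\kappa\ge1$ such that $c$ depends only on the spins in $\La_r$ and $e^{-\kappa}\le c\le e^\kappa$. Put $D=|\La_r|$. For finite $\La$, call flip rates $(c_x)_{x\in\La}$ on $\Omega_\La$ \emph{admissible} if each $c_x$ obeys these bounds and depends only on the spins in $x+\La_r$.

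\begin{lemma}\label{lem:rates}
For every $T>0$ there is a $C<\infty$, independent of $\La$, with the following property. If two admissible families of rates coincide for $x\notin\Delta$, then their transition probabilities satisfy
\[
\big|\log p_s(\si,\eta)-\log p_s'(\si,\eta)\big|\le C|\Delta|\qquad(0<s\le T,\ \si,\eta\in\Omega_\La).
\]
\end{lemma}

\begin{proof}
With respect to independent spin-flips, the law of the path $\omega$ on $[0,s]$ has density $\exp\sum_xV_x$, where
\[
V_x=\sum_{u\colon\omega_x\text{ jumps at }u}\log c_x(\omega(u-))-\int_0^s[c_x(\omega(u))-1]\,du .
\]
If $N_x$ is the number of jumps at $x$, then $|V_x|\le\kappa N_x+Te^\kappa$. Let $Q$ be the law of the path started at $\si$ and conditioned to end at $\eta$. We first bound $N^*=\max_xQ(N_x)$, which is finite.

Given the paths at all other sites, the path at $x$ has a density proportional to $e^U$ with respect to the bridge $b$ of a single rate-one spin. Here $U=\sum_{y\in(x+\La_r)\cap\La}V_y$, so that
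\[
|U|\le\kappa N_x+Y,\qquad Y=DTe^\kappa+\kappa\sum_{y\in(x+\La_r)\cap\La,\ y\ne x}N_y .
\]
Under $b$, $N_x$ is a Poisson variable with parameter $s$ conditioned on its parity. Its exponential moments are therefore bounded uniformly in $s\le T$. With $a=4\kappa D$, Jensen's inequality gives
\[
a\,Q(N_x\mid\text{other paths})\le\log\frac{b(e^{aN_x+U})}{b(e^U)}\le2Y+\log\frac{b(e^{(a+\kappa)N_x})}{b(e^{-\kappa N_x})}.
\]
Taking expectations, we get $aN^*\le2\kappa DN^*+C'$ with $C'$ depending only on $T,\kappa,D$. Hence $N^*\le C'/(2\kappa D)$. A second application of Jensen's inequality yields
\[
\log\frac{p_s'(\si,\eta)}{p_s(\si,\eta)}=\log Q\Big(\exp\sum_{x\in\Delta}(V_x'-V_x)\Big)\ge-|\Delta|\,(2\kappa N^*+2Te^\kappa).
\]
The opposite bound follows by symmetry.
\end{proof}

For finite $\La$, let $L_\La$ be the generator on $\Omega_\La$ with rate $c(\tau_x\si)$ if $x+\La_r\subset\La$ and rate $1$ otherwise. Let $\PP^\La$ be the law of the corresponding chain, started from the marginal $\mu_\La$ of $\mu$. As $\La\uparrow\Z^d$, $\PP^\La$ converges to $\PP^{\Z^d}=\PP$ on events that involve finitely many sites and times \cite{Li85}.

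The kernel $p_s(\si^x,\eta^x)$ belongs to the rates $c_y(\si^x)$, which differ from $c_y(\si)$ for at most $D$ sites $y$. So Lemma~\ref{lem:rates} gives, for every positive measure $m$ on $\Omega_\La$ and $s\le T$,
\begin{equation}\label{eq:nonnull}
\max_{x,\si}\frac{(me^{sL_\La})(\si^x)}{(me^{sL_\La})(\si)}\le e^{CD}\max_{x,\si}\frac{m(\si^x)}{m(\si)} .
\end{equation}
For $m=\mu_\La$ the last maximum is at most $\|\rho\|$, by \eqref{eq:condrho}. Taking marginals and letting $\La\uparrow\Z^d$, we see that $\mu_t$ is non-null.

\subsection{Proof of Lemma~\ref{lem:ldp} and the conditional pressure}
\label{S2.2}

Fix times $0=s_0<\dots<s_m$, and let $\Xi_n=(\si_{\La_n}(s_i))_{i=0}^m$, viewed as a configuration on $\La_n$ with a finite alphabet. We make three observations.

\medskip\noindent
{\bf (i) Boundary conditions.} Let $\La\supset\La_n$. Replace the rates by $1$ at those $x\in\La_n$ for which $x+\La_r\not\subset\La_n$. Then the spins in $\La_n$ evolve autonomously, with law $\PP^{\La_n}$. By Lemma~\ref{lem:rates}, the laws of $\Xi_n$ under $\PP^\La$ and $\PP^{\La_n}$ therefore differ by a factor $e^{O(n^{d-1})}$, uniformly in $\La$. The same is then true for $\La=\Z^d$.

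\medskip\noindent
{\bf (ii) Factorisation.} Tile $\Z^d$ by translates of $\La_l$, and let $\Delta_1,\Delta_2,\dots$ be the tiles contained in $\La_n$. Call a sequence of functions $\Psi_n$ of configurations on $\La_n$ \emph{almost additive} if there are $\eps_l\to0$ such that, for each $l$ and each such tiling,
\begin{equation}\label{eq:additive}
\max_\xi\Big|\Psi_n(\xi)-\sum_i\Psi_l(\xi_{\Delta_i})\Big|\le(\eps_l+o(1))\,|\La_n|\qquad(n\to\infty).
\end{equation}
The functions $\Psi_n(\xi)=\log\PP^{\La_n}(\Xi_n=\xi)$ are almost additive. For the transition probabilities this follows from Lemma~\ref{lem:rates}, by changing the rates near the boundaries of the tiles and outside the tiles. For the initial law, compare $\mu_{\La_n}$ with the product of the $\mu_{\Delta_i}$ and the uniform measure on the remaining sites. By \eqref{eq:condrho}, a flip at $x$ changes the logarithm of their ratio by a bounded amount, and this amount tends to $0$ with the distance from $x$ to the complement of its tile. So the oscillation of this logarithm obeys the bound in \eqref{eq:additive}. The logarithm itself then does too, because both measures have mass one.

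\medskip\noindent
{\bf (iii) Limits.} If $(\Psi_n)$ is almost additive, then there is a continuous function $\psi$ on the translation-invariant measures such that
\begin{equation}\label{eq:limit}
\max_\xi\big|\,|\La_n|^{-1}\Psi_n(\xi)-\psi(R_n(\xi))\big|\to0 .
\end{equation}
Indeed, averaging \eqref{eq:additive} over the $|\La_l|$ tilings shows that $|\La_n|^{-1}\Psi_n(\xi)$ is within $\eps_l+o(1)$ of $R_n(\xi)(\Psi_l)/|\La_l|$. Every invariant measure is a limit of empirical measures. Hence the continuous functions $\nu\mapsto\nu(\Psi_l)/|\La_l|$ form a uniform Cauchy sequence, and $\psi$ is their limit.

\begin{proof}[Proof of Lemma~\ref{lem:ldp}]
By (i)--(iii), the law of $\Xi_n$ has a density $\exp[|\La_n|\psi(R_n(\xi))+o(|\La_n|)]$ with respect to the counting measure. Under the uniform product measure, $R_n(\xi)$ satisfies the large deviation principle \cite[Theorem 15.45]{Ge11}. So it does under the law of $\Xi_n$ as well \cite[Theorem III.17]{dH00}. The contraction principle gives the large deviation principle for $(R_n(\si(s_i)))_{i=0}^m$, and the Dawson-G\"artner theorem \cite[Theorem 4.6.1]{DZ10} gives it on $\cM^{[0,t]}$. By (i), the rate function is the same under $\PP$ and under $\PP^{\La_n}$.

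Since $\mu_t$ is non-null, $\mu_t(\eta)\ge e^{-C''|\La_n|}$ for all $\eta\in\Omega_{\La_n}$ and some $C''<\infty$. The large deviation upper bound, applied to shrinking closed neighbourhoods of $\nu$, gives $\min\{I_t(\gamma)\colon\gamma_t=\nu\}\le C''$.
\end{proof}

For a time $u\ge0$ and a pair $g=(g_0,g_1)$ of local functions, put
\begin{equation}
\langle g,\gamma\rangle=\gamma_0(g_0)+\gamma_u(g_1),\qquad\Phi_n=|\La_n|\big[R_n(\si(0))(g_0)+R_n(\si(u))(g_1)\big].
\end{equation}

\begin{lemma}\label{lem:pressure}
Let $s>0$ and $0\le u\le s$.
\begin{enumerate}
\item[{\rm(a)}] There is a continuous function $\pi_s(\cdot\,;g)$ on $\cM$ such that, uniformly in $\eta\in\Omega_{\La_n}$ and in $\La\supset\La_n$ (finite or equal to $\Z^d$),
\[
|\La_n|^{-1}\log\EE^\La\big[e^{\Phi_n}\bigm|\si_{\La_n}(s)=\eta\big]-\pi_s(R_n(\eta);g)\to0 .
\]
\item[{\rm(b)}] Let $t\ge s$ and $I_t(\bar\gamma)<\infty$. Let $Y$ be the set of trajectories that agree with $\bar\gamma$ on $[s,t]$, and let $Z$ be the set of minimisers of $I_t$ on $Y$. Then
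\begin{equation}\label{eq:dual}
\pi_s(\bar\gamma_s;g)=\max_{\gamma\in Y}\big[\langle g,\gamma\rangle-I_t(\gamma)\big]+\min_YI_t .
\end{equation}
The convex function $\theta\mapsto\pi_s(\bar\gamma_s;\theta g)$ has right derivative $\max_Z\langle g,\cdot\rangle$ and left derivative $\min_Z\langle g,\cdot\rangle$ at $0$.
\end{enumerate}
\end{lemma}

For $s=t$, $Z$ is the set of optimal trajectories for $(t,\bar\gamma_t)$.

\begin{proof}
(a) By (i) we may take $\La=\La_n$. Up to an error $(O(1/l)+o(1))|\La_n|$, $\Phi_n$ is the sum of the functions $\Phi_l$ evaluated in the tiles. Summing over the configurations at the times before $s$, we deduce from (ii) that $\eta\mapsto\log\EE^{\La_n}[e^{\Phi_n};\si(s)=\eta]$ is almost additive. Apply (iii) and subtract the case $g=0$.

(b) For a finite set $\mathcal T\subset[s,t]$ and $a>0$, put $\Psi(\gamma)=-a\sum_{v\in\mathcal T}\mathrm{dist}(\gamma_v,\bar\gamma_v)$. By the Markov property of $\PP^{\La_n}$ at time $s$, part (a) and Varadhan's lemma \cite[Theorem III.13]{dH00},
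\[
\max_\gamma\big[\langle g,\gamma\rangle+\Psi(\gamma)-I_t(\gamma)\big]=\max_\gamma\big[\pi_s(\gamma_s;g)+\Psi(\gamma)-I_t(\gamma)\big].
\]
Let $a\uparrow\infty$ and $\mathcal T\uparrow[s,t]$. On both sides we maximise a decreasing net of upper semicontinuous functions on a compact space, so the maxima converge to the maxima of the limits. This gives \eqref{eq:dual}.

For $\theta>0$, \eqref{eq:dual} gives $\pi_s(\bar\gamma_s;\theta g)\ge\theta\max_Z\langle g,\cdot\rangle$. It also gives $\pi_s(\bar\gamma_s;\theta g)\le\theta\langle g,\gamma^\theta\rangle$, where $\gamma^\theta$ is a maximiser for $\theta g$. Since $I_t(\gamma^\theta)-\min_YI_t=O(\theta)$, all accumulation points of $\gamma^\theta$ as $\theta\downarrow0$ lie in $Z$. This identifies the right derivative. For the left derivative replace $g$ by $-g$.
\end{proof}

\section{A linear equation for optimal trajectories: proof of Theorem~\ref{thm:rigid}}
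\label{S3}

Section~\ref{S3.1} introduces the equation and proves uniqueness (Lemma~\ref{lem:analytic}). Section~\ref{S3.2} shows that the conditioned process solves it in the limit (Lemma~\ref{lem:limit}). Section~\ref{S3.3} gives the proof of the theorem. Throughout, $t>0$ is fixed. We take $C$ from Lemma~\ref{lem:rates} with $T=t$ and put $K=\|\rho\|\,e^{2+2CD}$.

\subsection{The equation}
\label{S3.1}

Let $(T_Bf)(\si)=f(\si^B)$, and identify a function with the operator of multiplication by it. Let $\cO$ be the linear span of the operators $wT_B$ with $w$ local and $B$ finite. This space has countable dimension and contains the local functions. For $A\in\cO$ put
\begin{equation}
\delta A=LA-AL=\sum_{x\in\Z^d}\big[(c\circ\tau_x)(T_{\{x\}}-1),\,A\big]\in\cO ,
\end{equation}
where only finitely many commutators are non-zero.

\begin{definition}
A \emph{solution} is a family $F=(F_s)_{s\in[0,t]}$ of linear functionals on $\cO$ such that
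\begin{equation}\label{eq:solution}
\frac d{ds}F_s(A)=F_s(\delta A),\qquad|F_s(wT_B)|\le\|w\|K^{|B|}
\end{equation}
for all $s,A,w,B$. It \emph{starts from} $\alpha\in\cM$ if $F_0(wT_B)=\alpha(w^B\rho_B)$ for all $w,B$.
\end{definition}

Taking $B=\emptyset$, we see that $F_0$ and $\alpha$ determine each other.

\begin{lemma}\label{lem:analytic}
For every solution $F$ and every $A\in\cO$, the map $s\mapsto F_s(A)$ is real-analytic on $[0,t]$. If two solutions coincide at one time, then they coincide at all times.
\end{lemma}

\begin{proof}
Let $A=wT_B$, and let $S$ be a finite set that contains $B$ and the sites on which $w$ depends. At most $D|S|$ sites $x$ contribute to $\delta A$. Each contributes four terms of the form $w'T_{B'}$, with $\|w'\|\le e^\kappa\|w\|$, $|B'|\le|B|+1$ and $S$ enlarged by at most $D$ sites. Hence $\delta^jA$ is a sum of at most
\[
\prod_{i=0}^{j-1}4D(|S|+iD)\le(4D^2)^j\,2^{|S|+j}\,j!
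\]
such terms, and
\[
\Big|\frac{d^j}{ds^j}F_s(A)\Big|=|F_s(\delta^jA)|\le\|w\|\,2^{|S|}K^{|B|}\,(8D^2e^\kappa K)^j\,j!\,.
\]
This proves analyticity. If two solutions coincide on $\cO$ at one time, then so do all their derivatives at that time.
\end{proof}

We write $F^\alpha$ for the solution that starts from $\alpha$, whenever it exists.

\subsection{The conditioned process}
\label{S3.2}

Fix $u\in(0,t]$ and $g=(g_0,g_1)$. For each $n$, let $\La=\La^{(n)}\supset\La_{2n}$ be finite, let $\eta_n\in\Omega_{\La_n}$, and let $\theta_n\in\R$, with $\theta_n\to0$. Let $Q_n$ be the law $\PP^\La(\,\cdot\mid\si_{\La_n}(t)=\eta_n)$ tilted by $e^{\theta_n\Phi_n}$.

For $i=0,1$, let $H_i$ be multiplication by $\exp[\theta_n|\La_n|R_n(\si)(g_i)]$, and let $\chi$ be the indicator of $\{\si_{\La_n}=\eta_n\}$. Define measures $m_s$ and non-negative functions $f_s$ on $\Omega_\La$ by
\begin{align*}
m_s&=\mu_\La H_0\,e^{sL_\La},&f_s&=e^{(u-s)L_\La}H_1\,e^{(t-u)L_\La}\chi&&(0\le s<u),\\
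m_s&=\mu_\La H_0\,e^{uL_\La}H_1\,e^{(s-u)L_\La},&f_s&=e^{(t-s)L_\La}\chi&&(u\le s\le t).
\end{align*}
Then $Z_n=m_s(f_s)$ does not depend on $s$, and $m_sf_s/Z_n$ is the law of $\si(s)$ under $Q_n$. For $A=wT_B$ let $A_x=(w\circ\tau_x)T_{B+x}$, and extend this linearly. For $n$ so large that all $A_x$ with $x\in\La_n$ act on $\Omega_\La$, put
\begin{equation}\label{eq:Fn}
F^n_s(A)=\frac1{|\La_n|}\sum_{x\in\La_n}\frac{m_s(A_xf_s)}{Z_n}.
\end{equation}

\begin{lemma}\label{lem:limit}
Every subsequence has a further subsequence along which $Q_n(R_n(\si(0)))$ converges to some $\alpha\in\cM$ for which $F^\alpha$ exists, and along which $F^n_s(A)\to F_s^\alpha(A)$ for all $s\in[0,t]$ and $A\in\cO$.
\end{lemma}

\begin{proof}
The substitution $\si\to\si^{B+x}$ gives
\begin{equation}\label{eq:subst}
F^n_s(wT_B)=\frac1{|\La_n|}\sum_{x\in\La_n}Q_n\bigg(w^B(\tau_x\si(s))\,\frac{m_s(\si(s)^{B+x})}{m_s(\si(s))}\bigg).
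\end{equation}
A single flip changes $\log H_i$ by $O(\theta_n)$, which is at most $1$ for large $n$. Applying \eqref{eq:nonnull} twice, we get $m_s(\si^y)\le Km_s(\si)$ for all $y\in\La$. Hence $|F^n_s(wT_B)|\le\|w\|K^{|B|}$.

For $s\ne u$ we have $\frac d{ds}m_s=m_sL_\La$ and $\frac d{ds}f_s=-L_\La f_s$. For large $n$ and $x\in\La_n$ we have $[L_\La,A_x]=(\delta A)_x$, because $\La\supset\La_{2n}$. So $\frac d{ds}F^n_s(A)=F_s^n(\delta A)$ for $s\neq u$. At $s=u$, the term $m_s(A_xf_s)$ jumps by $m_u((A_x-H_1^{-1}A_xH_1)f_u)$. For $A=wT_B$, the operator $H_1^{-1}A_xH_1$ is $A_x$ multiplied by a function of the form $1+O(\theta_n)$, so this jump is $O(\theta_n)Z_n$. Thus
\[
F_s^n(A)=F_0^n(A)+\int_0^sF_v^n(\delta A)\,dv+O(\theta_n),
\]
uniformly in $s$. By the Arzel\`a-Ascoli theorem and a diagonal argument, $F^n$ converges to a solution $F$ along a subsequence. We may assume that $Q_n(R_n(\si(0)))\to\alpha$ along the same subsequence.

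Finally, by \eqref{eq:condrho}, $m_0(\si^{B+x})/m_0(\si)=\rho_B(\tau_x\si)+o(1)$, uniformly in $\si$ and $x\in\La_n$. So \eqref{eq:subst} gives $F_0(wT_B)=\alpha(w^B\rho_B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
\label{S3.3}

\begin{proof}[Proof of (a) and (b)]
Let $\gamma$ be optimal for $(t,\nu)$. We claim that $F^{\gamma_0}$ exists and that
\begin{equation}\label{eq:flow}
\gamma_u(w)=F_u^{\gamma_0}(w)\qquad(u\in[0,t],\ w\text{ local}).
\end{equation}
Together with Lemma~\ref{lem:analytic}, this gives (a) and (b).

Fix $u\in(0,t]$. The solutions that start from an element of $\cM$ form a convex set. By \eqref{eq:solution} and the Arzel\`a-Ascoli theorem, this set is compact for pointwise convergence. Hence the pairs $(\alpha,F_u^\alpha)$, viewed as pairs of linear functionals on the local functions, form a compact convex set. Suppose that $(\gamma_0,\gamma_u)$ does not belong to it. By the Hahn-Banach theorem there is a pair $g=(g_0,g_1)$ of local functions with
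\begin{equation}\label{eq:separate}
\langle g,\gamma\rangle>\max_\alpha\big[\alpha(g_0)+F_u^\alpha(g_1)\big].
\end{equation}
Choose $\eta_n$ with $R_n(\eta_n)\to\nu$, take $\La=\La_{2n}$, and put
\[
\varphi_n(\theta)=|\La_n|^{-1}\log\EE^\La\big[e^{\theta\Phi_n}\bigm|\si_{\La_n}(t)=\eta_n\big].
\]
By Lemma~\ref{lem:pressure} with $s=t$, we have $\varphi_n(\theta)\to\pi_t(\nu;\theta g)\ge\theta\langle g,\gamma\rangle$ for each $\theta$. So we can let $\theta_n\downarrow0$ so slowly that $\liminf_n\varphi_n(\theta_n)/\theta_n\ge\langle g,\gamma\rangle$. Since $\varphi_n$ is convex and $\varphi_n(0)=0$,
\[
\frac{\varphi_n(\theta_n)}{\theta_n}\le\varphi_n'(\theta_n)=\frac{Q_n(\Phi_n)}{|\La_n|}=F_0^n(g_0)+F_u^n(g_1)+o(1).
\]
By Lemma~\ref{lem:limit}, the right-hand side converges along a subsequence to $\alpha(g_0)+F^\alpha_u(g_1)$ for some $\alpha$. This contradicts \eqref{eq:separate} and proves \eqref{eq:flow}.
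\end{proof}

\begin{proof}[Proof of (c)]
Apply Lemma~\ref{lem:pressure}(b) with $\bar\gamma=\gamma$. Every element of $Z$ is optimal for $(t,\nu)$ and agrees with $\gamma$ on $[s,t]$. By (a), $Z=\{\gamma\}$. Hence, for all $u\le s$ and all $g$, the function $\theta\mapsto\pi_s(\gamma_s;\theta g)$ is differentiable at $0$, with derivative $\langle g,\gamma\rangle$.

Now apply Lemma~\ref{lem:pressure}(b) with $t$ replaced by $s$. It shows that every $\tilde\gamma$ that is optimal for $(s,\gamma_s)$ satisfies $\langle g,\tilde\gamma\rangle=\langle g,\gamma\rangle$ for all $u\le s$ and all $g$. So $\tilde\gamma=\gamma$ on $[0,s]$.
\end{proof}

\section{Selection of optimal trajectories: proof of Theorem~\ref{thm:main}}
\label{S4}

For $t>0$, let $\cA_t\subset\cM\times\cM$ be the set of all limits of pairs $(R_{n_j}(\eta_j),\alpha_{n_j,t}(\eta_j))$ with $n_j\to\infty$ and $\eta_j\in\Omega_{\La_{n_j}}$. This set is closed, and its fibres $\cA_t(\nu)=\{\alpha\colon(\nu,\alpha)\in\cA_t\}$ are non-empty. We first relate the fibres to the conditional probabilities (Lemma~\ref{lem:fibre}) and to the optimal trajectories (Lemma~\ref{lem:unique}).

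\begin{lemma}\label{lem:fibre}
For every $t>0$, $\nu$ is good for $\mu_t$ if and only if $\cA_t(\nu)$ is a singleton.
\end{lemma}

\begin{proof}
Let $R_n(\eta_n)\to\nu$. In Section~\ref{S3.2} take $\theta_n=0$. Take $\La^{(n)}$ so large that the laws of $(\si_{\La_n}(0),\si_{\La_n}(t))$ under $\PP^\La$ and $\PP$ differ by a factor at most $1+1/n$. Then $Q_n(R_n(\si(0)))$ and $\alpha_{n,t}(\eta_n)$ have the same subsequential limits. Since $f_t=\chi$, \eqref{eq:Fn} gives
\[
F_t^n(wT_B)=\Gamma_n(\eta_n;w^B,B)+o(1),
\]
where $\Gamma_n$ is computed for $\lambda=\mu_t$. Here we use that the terms with $x$ near the boundary of $\La_n$ are bounded and $o(|\La_n|)$ in number.

By Lemma~\ref{lem:limit}, the subsequential limits of the family $(\Gamma_n(\eta_n;w^B,B))_{w,B}$, taken over all sequences with $R_n(\eta_n)\to\nu$, are therefore exactly the families $(F_t^\alpha(wT_B))_{w,B}$ with $\alpha\in\cA_t(\nu)$. By Lemma~\ref{lem:analytic}, the map $\alpha\mapsto F_t^\alpha$ is injective. So there is a single limit if and only if $\cA_t(\nu)$ is a singleton.
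\end{proof}

\begin{lemma}\label{lem:unique}
If $\gamma$ is the only optimal trajectory for $(t,\nu)$, then $\cA_t(\nu)=\{\gamma_0\}$.
\end{lemma}

\begin{proof}
Let $R_n(\eta_n)\to\nu$ and $g=(g_0,0)$. By Lemma~\ref{lem:pressure}, the convex functions
\[
\theta\mapsto|\La_n|^{-1}\log\EE\big[e^{\theta\Phi_n}\bigm|\si_{\La_n}(t)=\eta_n\big]
\]
converge pointwise to a function that is differentiable at $0$ with derivative $\gamma_0(g_0)$. Hence their derivatives at $0$, which equal $\alpha_{n,t}(\eta_n)(g_0)$, converge to $\gamma_0(g_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemmas~\ref{lem:fibre}--\ref{lem:unique}.

The non-empty closed subsets of $\cM\times\cM$ form a compact metric space for the Hausdorff distance. Let $E$ be the set of $t>0$ for which there is \emph{no} sequence $t_j<t$ with $t_j\to t$ and $\cA_{t_j}\to\cA_t$ in this space.

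To see that $E$ is countable, fix a countable base of the space. For $t\in E$, choose a basic open set $O$ and a rational $a\in(0,t)$ such that $\cA_t\in O$ and $\cA_s\notin O$ for all $s\in(a,t)$. If $t<t'$ were assigned the same pair $(O,a)$, then we would have $t\in(a,t')$ and $\cA_t\in O$, which is impossible. So the assignment is injective.

Let $t\notin E$, take $(t_j)$ as above, and let $\gamma$ be optimal for $(t,\nu)$. By Theorem~\ref{thm:rigid}(c), the restriction of $\gamma$ to $[0,t_j]$ is the only optimal trajectory for $(t_j,\gamma_{t_j})$. So Lemma~\ref{lem:unique} gives
\[
(\gamma_{t_j},\gamma_0)\in\cA_{t_j}.
\]
By Theorem~\ref{thm:rigid}(a), $\gamma_{t_j}\to\nu$. Since $\cA_{t_j}\to\cA_t$, we conclude that $(\nu,\gamma_0)\in\cA_t$. This is (b).

If there is a bifurcation at $(t,\nu)$, then by Theorem~\ref{thm:rigid}(b) there are two different optimal starting measures. For $t\notin E$ both lie in $\cA_t(\nu)$, so $\nu$ is bad by Lemma~\ref{lem:fibre}. Together with (a), this proves (c).
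\end{proof}

\section{Non-Gibbsianness without bifurcation: proof of Theorem~\ref{thm:counter}}
\label{S5}

The interaction consists of infinitely many levels. Level $k$ detects a small excess of plus spins on a large set $B_k$, and responds with a weak field on a smaller set $B_{k-1}$. This field is just strong enough to set off level $k-1$, so that a signal can travel from arbitrarily far away to the origin. On the other hand, each level is active on such a sparse set that it hardly contributes to the energy density. Section~\ref{S5.1} gives the construction, and Sections~\ref{S5.2}--\ref{S5.3} prove parts (a) and (b).

\subsection{Construction of the initial measure}
\label{S5.1}

We first work on $\Z$. We will choose numbers $\eps_k,\vartheta_k>0$, integers $\ell_k$, and sets $B_k\subset[0,\ell_k]$ with $M_k$ elements, starting from $B_0=\{0\}$ and $M_0=\ell_0=1$. Put $W_k=[-\ell_k,2\ell_k]\cap\Z$ and $S_k(\si)=\sum_{y\in B_k}\si_y$. For $k\ge1$ define
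\begin{equation}
X_k(\si)=\min_{0<|j|\le\ell_k}\frac{S_k(\si)-S_k(\tau_j\si)}{\vartheta_kM_k},\qquad U_k=\eps_k\,S_{k-1}\,\phi(X_k),
\end{equation}
where $\phi(a)=(a\vee0)\wedge1$. Both functions depend only on the spins in $W_k$, and a single flip changes $X_k$ by at most $2/(\vartheta_kM_k)$. Call $x$ \emph{$k$-active} in $\si$ if $X_k(\tau_x\si)>0$. By the definition of $X_k$,
\begin{equation}\label{eq:exclusion}
\text{distinct $k$-active sites are more than $\ell_k$ apart.}
\end{equation}
So an interval of length at most $i\ell_k$ contains at most $i$ such sites.

The parameters are chosen recursively. Let $\eps_1=\frac18$. Once $\eps_k$ and the levels below $k$ have been fixed, put
\begin{equation}\label{eq:param}
v_k=\frac1{\cosh^2(3k+1)},\qquad\eps_{k+1}=\frac{v_k}{2^{k+6}\,k^2\,|W_{k-1}|},\qquad\vartheta_k=\frac{v_k\,\eps_{k+1}}{16}.
\end{equation}
For $M_k\ge2$, the greedy algorithm produces a set of $M_k$ integers in $[1,M_k^3]$ whose non-zero differences are all distinct (a Sidon set). Let $B_k$ be this set multiplied by $4\ell_{k-1}$, and let $\ell_k=4\ell_{k-1}M_k^3$. Then
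\begin{equation}\label{eq:sidon}
B_k\subset[4\ell_{k-1},\ell_k]\cap4\ell_{k-1}\Z,\qquad|B_k\cap(B_k+j)|\le1\quad(j\ne0).
\end{equation}
We take $M_k$ so large that
\begin{align}
\vartheta_kM_k&\ge16M_{k-1}|W_{k-1}|,\label{eq:M1}\\
\eps_kM_{k-1}/\ell_k&\le2^{-k}C_i^{-2}\quad\text{for all }1\le i<k,\label{eq:M2}\\
2\ell_kA_k\exp\big(-v_k\eps_{k+1}^2M_k/64\big)&\le2^{-k}.\label{eq:M3}
\end{align}
The constants $C_i$ and $A_k$ are specified in Sections~\ref{S5.2} and \ref{S5.3}. They depend only on the levels $\le i$ and on the levels $<k$, respectively. Since $\ell_k$ is polynomial in $M_k$, all three conditions can be met.

Consider the effect of a flip at $y$ on $\sum_xU_k(\tau_x\si)$. By \eqref{eq:exclusion}, at most one active $x$ has $y\in x+B_{k-1}$. At most six sites $x$ with $y\in x+W_k$ are active before or after the flip. Hence, by \eqref{eq:M1},
\begin{equation}\label{eq:lip}
\sum_x\big|U_k(\tau_x\si^y)-U_k(\tau_x\si)\big|\le2\eps_k+6\,\eps_kM_{k-1}\frac2{\vartheta_kM_k}\le3\eps_k .
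\end{equation}
Since $\sum_k3\eps_k\le1$, the function
\[
\rho(\si)=\exp\sum_{k\ge1}\sum_{x\in\Z}\big[U_k(\tau_x\si^0)-U_k(\tau_x\si)\big]
\]
is positive and continuous. Take translation-invariant Gibbs measures for the finite-range interactions consisting of the first $k$ levels, and let $\mu$ be a weak limit point as $k\to\infty$. Then $\mu$ is Gibbs with density $\rho$, and its conditional probabilities are those of the formal weight $\exp\sum_{k,x}U_k(\tau_x\si)$. For $d\ge2$ we put independent copies of this measure on the lines parallel to the first axis.

\subsection{Uniqueness of the optimal trajectories}
\label{S5.2}

Fix $t>0$, $\nu\in\cM$ and a local $g_0$, and let $\pi(\theta)=\pi_t(\nu;(\theta g_0,0))$. By Lemma~\ref{lem:pressure}(b) and Theorem~\ref{thm:rigid}(b), it suffices to show that $\pi$ is differentiable at $0$. Let $R_n(\eta_n)\to\nu$ and $G(\si)=|\La_n|R_n(\si)(g_0)$. Then $\pi(\theta)=\lim_n|\La_n|^{-1}\log Q_{\eta_n}(e^{\theta G})$, with $Q_{\eta_n}$ as in \eqref{eq:post}.

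\medskip\noindent
{\bf Step 1: Truncation.} Let $\mu_n^k$ be the Gibbs measure on $\Omega_{\La_n}$ for the first $k$ levels with free boundary condition, and let $Q_n^k$ be obtained from it as in \eqref{eq:post}. By \eqref{eq:exclusion}, $|\sum_{x\in J}U_j\circ\tau_x|\le\eps_jM_{j-1}(|J|/\ell_j+1)$ for every interval $J$. We use this bound for the levels $k<j\le k'$ and \eqref{eq:lip} for the levels $j>k'$. The terms of level at most $k'$ that cross the boundary contribute $o(|\La_n|)$. Letting $k'\to\infty$ after $n\to\infty$, we find that the oscillation of $\log(\mu_{\La_n}/\mu_n^k)$ is at most $(2\delta_k+o(1))|\La_n|$, where
\[
\delta_k=\sum_{j>k}\eps_jM_{j-1}/\ell_j\le2^{-k}C_k^{-2}
\]
by \eqref{eq:M2}. Consequently,
\begin{equation}\label{eq:trunc}
Q_{\eta_n}(e^{\theta G})\le e^{(2\delta_k+o(1))|\La_n|}\,Q_n^k(e^{\theta G}).
\end{equation}

\medskip\noindent
{\bf Step 2: Concentration.} Under $Q_n^k$ the lines are independent, and each line is a Markov chain of order $3\ell_k$. Let $z_k$ be the sum of the supremum norms of the terms $U_j\circ\tau_x$, $j\le k$, that straddle a given bond. Whatever the external fields are, the conditional laws of the future given two different pasts both dominate $e^{-2z_k}$ times a common probability measure. So the next $3\ell_k$ spins can be coupled to agree with probability at least $e^{-2z_k}$, and from then on the two chains can be kept together. Changing the last spin of the past therefore causes on average at most
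\[
C_k=1+3\ell_k\,e^{2z_k}
\]
disagreements.

Let $b$ be a bound, independent of $n$, on the change of $G$ under a single flip. Reveal the spins line by line, from left to right. The increments of the resulting martingale for $G$ are bounded by $bC_k$. By the Azuma-Hoeffding inequality,
\begin{equation}\label{eq:azuma}
\log Q_n^k(e^{\theta G})\le\theta\,Q_n^k(G)+\tfrac12\theta^2b^2C_k^2|\La_n| .
\end{equation}

\medskip\noindent
{\bf Step 3: Conclusion.} By \eqref{eq:trunc}--\eqref{eq:azuma}, $\pi(\theta)+\pi(-\theta)\le4\delta_k+\theta^2b^2C_k^2$. Since $\pi$ is convex and $\pi(0)=0$, the jump of its derivative at $0$ is at most $[\pi(\theta)+\pi(-\theta)]/\theta$ for every $\theta>0$. For $\theta=\sqrt{\delta_k}/C_k$ this is at most $(4+b^2)2^{-k/2}$. Letting $k\to\infty$ proves Theorem~\ref{thm:counter}(a). \qed

\subsection{The all-minus configuration is bad}
\label{S5.3}

Fix $t>0$, and choose $k_0\ge2$ with $1/k_0\le h_t\le k_0$. We only use the line through the origin, which is independent of the other lines.

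\medskip\noindent
{\bf Step 1: A weak field is detected.} Let $k\ge k_0$ and $\eps_{k+1}\le a\le2k$. Close $W_k$ into a cycle. Let $P_a$ be the probability measure on $\Omega_{W_k}$ proportional to $\exp[H(\si)+aS_k(\si)]$, where
\[
H(\si)=\sum_{i<k}\sum_{x\in W_k}U_i(\tau_x\si)-h_t\sum_{y\in W_k}\si_y
\]
is computed with periodic boundary condition. We claim that
\begin{equation}\label{eq:detect}
P_a(X_k<1)\le2\ell_k\exp\big(-v_ka^2M_k/32\big).
\end{equation}
Fix $0<|j|\le\ell_k$, abbreviate $S=S_k$ and $S'=S_k\circ\tau_j$, and put
\[
f(u)=\log\sum_\si\exp\big[H+(a-u)S+uS'\big]\qquad(u\in[0,a]).
\]
Since $H$ is invariant under rotations of the cycle, $f(0)=f(a)$. Moreover, $f''(u)$ is the variance of $S-S'$ under the corresponding measure.

Condition on the spins outside $B_k\setminus(B_k+j)$. By \eqref{eq:sidon}, at least $M_k-1\ge M_k/2$ spins remain. They are conditionally independent, because they are more than $3\ell_{k-1}$ apart. By \eqref{eq:lip}, each of them feels a field of size at most $\frac12+h_t+a\le3k+1$, and so has variance at least $v_k$. Hence $f''\ge v_kM_k/2$, which gives $f(a/2)\le f(0)-v_ka^2M_k/16$. By Markov's inequality and $\vartheta_k\le v_ka/16$,
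\[
P_a(S-S'<\vartheta_kM_k)\le\exp\big[\tfrac12a\vartheta_kM_k+f(a/2)-f(0)\big]\le\exp\big(-v_ka^2M_k/32\big).
\]
A union bound over $j$ gives \eqref{eq:detect}.

\medskip\noindent
{\bf Step 2: The signal is passed on.} For $m>k_0$, let $\xi_m\in\Omega_{\La_{2\ell_m}}$ be $+1$ on $B_m$ and $-1$ elsewhere, and write $Q=Q_{\xi_m}$. Let $k_0\le k\le m$. Draw $\si^*$ from $Q$, and obtain $\si$ by resampling the spins in $W_k$ from their conditional law given the other spins. Then $\si$ also has law $Q$. Up to additive constants, the contributions to the logarithm of this conditional law are as follows.
\begin{itemize}
\item The levels $i<k$ and the field $h_t\xi_m$ give $H(\si)$ if $k<m$, and $H(\si)+2h_tS_k(\si)$ if $k=m$. Here we use that $B_m\cap W_k=\emptyset$ for $k<m$. The error, which comes from the ends of $W_k$, is at most $3\sum_{1\le i<k}|W_i|M_{i-1}$.
\item Level $k$ gives at most $6M_{k-1}$ in absolute value, by \eqref{eq:exclusion}.
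\item The levels $i\ge k+2$ give at most $3|W_k|\sum_{i\ge k+2}\eps_i\le1$, by \eqref{eq:lip} and \eqref{eq:param}.
\item For level $k+1$, replace $\phi(X_{k+1}(\tau_x\si))$ by $\phi(X_{k+1}(\tau_x\si^*))$ for all $x$. The sites $x$ that are affected lie in an interval of length at most $4\ell_{k+1}$, so at most eight of them are active in $\si$ or in $\si^*$. By \eqref{eq:M1}, the error is at most $8\eps_{k+1}M_k\cdot2|W_k|/(\vartheta_{k+1}M_{k+1})\le1$. After the replacement only the sites $|x|\le2\ell_k$ matter. At most one of these is $(k+1)$-active in $\si^*$, because $4\ell_k\le\ell_{k+1}$. So what remains is a single term $a'S_k(\tau_x\si)$ with $0\le a'\le\eps_{k+1}$. If $X_{k+1}(\si^*)\ge1$, then $x=0$ and $a'=\eps_{k+1}$.
\end{itemize}
Define $A_k=\exp(6\sum_{1\le i<k}|W_i|M_{i-1}+12M_{k-1}+4)$, the exponential of twice the sum of these errors.

If $k<m$ and $X_{k+1}(\si^*)\ge1$, then the conditional law is at most $A_kP_a$ with $a=\eps_{k+1}$. If $k=m$, then it is at most $A_ke^{2\eps_{k+1}M_k}P_a$ with $a=2h_t\ge2/k$, and in this case $2\eps_{k+1}\le v_ka^2/64$ by \eqref{eq:param}. In both cases \eqref{eq:detect} and \eqref{eq:M3} show that the conditional probability of $\{X_k(\si)<1\}$ is at most $2^{-k}$. Therefore
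\[
Q(X_m<1)\le2^{-m},\qquad Q(X_k<1)\le Q(X_{k+1}<1)+2^{-k}\quad(k_0\le k<m),
\]
and hence
\begin{equation}\label{eq:half}
Q_{\xi_m}(X_{k_0}\ge1)\ge\tfrac12\qquad\text{for all }m>k_0 .
\end{equation}

\medskip\noindent
{\bf Step 3: Conclusion.} For finite $\Delta$, let $p$ be the transition matrix over time $t$ of independent spin-flips on $\Delta$. This matrix is invertible. For $\La\supset\Delta$, $\xi\in\Omega_\La$ and $\zeta\in\Omega_\Delta$ we have
\[
Q_\xi(\si_\Delta=\zeta)=p(\zeta,\xi_\Delta)\sum_{B\subset\Delta}q(\xi,B)\,p^{-1}(\xi_\Delta^B,\zeta),
\]
where $q$ denotes the odds of $\mu_t$. Suppose that the all-minus configuration is good for $\mu_t$. By this formula there is then a probability measure $Q_\infty$ such that $Q_{\xi}\to Q_\infty$ weakly along every sequence of finite configurations $\xi$ that equal $-1$ on boxes $\La_l$ with $l\to\infty$. Translates of such a sequence have the same property, so $Q_\infty$ is translation-invariant. Hence \eqref{eq:exclusion} gives
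\[
Q_\infty(X_{k_0}\ge1)\le\frac1{\ell_{k_0}+1}<\frac12 .
\]
But $(\xi_m)_{m>k_0}$ is such a sequence, by \eqref{eq:sidon}. This contradicts \eqref{eq:half} and proves Theorem~\ref{thm:counter}(b). \qed

\end{document}
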